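\documentclass[aps,pre,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Optimal measurement of thermodynamic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermodynamic length counts the distinguishable equilibrium states along a transformation. It is usually measured from fluctuations or from Bennett's likelihood, with a variance proportional to the system size $N$. We show that this growth can be removed. An exact identity expresses an upper bound on the length through mean values alone, and leads to an estimator whose root mean square error after $K$ samples is asymptotically at most $(1+\cC/2)/\sqrt K$. Here $\cC$, the total curvature of the path, is an intensive quantity. Away from phase transitions the result holds as soon as $K\gg\ln N$, and in the thermodynamic limit no procedure that samples along the path has a smaller constant. Absolute accuracy $\epsilon$ therefore costs of order $\epsilon^{-2}+\ln N$ samples, compared with $N\epsilon^{-2}$ for Bennett's method. Both terms are necessary.
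\end{abstract}
\maketitle

\section{Introduction}

Equilibrium fluctuations give the space of thermodynamic states a Riemannian geometry~\cite{Weinhold,Ruppeiner,Rao}. The length $\cL$ of a path in this geometry sets the least dissipation of a slow, stepwise transformation~\cite{Salamon,Nulton}. It also sets the error of a free energy calculation, which is about $\cL/\sqrt K$ for $K$ well placed samples~\cite{Gelman,Shenfeld}. For these reasons $\cL$ is routinely measured when protocols and simulations are designed.

Crooks~\cite{Crooks} showed that the likelihood in Bennett's acceptance ratio method~\cite{Bennett} estimates the Jensen-Shannon divergence between adjacent ensembles. The sum of $\sqrt{8\JS}$ along the path bounds $\cL$ from below and converges to it as the steps shrink. This approach was extended to driven systems~\cite{Feng}. Minh and Chodera~\cite{Minh} obtained smaller errors by pooling data in the manner of multistate reweighting~\cite{Shirts}. Recent work estimates the length from importance weights~\cite{Syed} or by quadrature of measured fluctuations~\cite{Bonanno}, and two-sided bounds are available when divergences are known exactly~\cite{Nielsen}. For free energies the optimal worst-case number of samples is now known. It is of order $N\epsilon^{-2}\ln N$ for accuracy $\epsilon$ in a system of size $N$~\cite{Guo}. To our knowledge, neither an optimal estimator nor a lower bound has been given for the length.

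In this paper we supply both. We find that the error in the length is set by the total curvature of the path, which does not grow with $N$. We construct an estimator that attains this error, prove that its constant is optimal for large systems, and show that it needs only logarithmically many ensembles, which need not overlap. Its variance is smaller than that of the Bennett estimate by a factor of order $N$. It also improves by a factor of at least order $\sqrt N$ on any unbiased analysis of evenly spread samples.

\section{Length and Total Curvature}

Consider the Gibbs ensemble of $d$ collective variables $X$ with conjugate forces $\lambda$,
\begin{equation}
p(dX|\lambda)=e^{-\lambda\cdot X-\psi(\lambda)}\,\Omega(dX),\qquad \psi=\ln Z ,
\end{equation}
where $\Omega$ is the density of states. Let $\lambda(t)$, $0\le t\le1$, be an analytic, one-to-one path with $\dot\lambda\neq0$, near which $Z$ converges. Write $m(t)=-\nabla\psi$ for the mean of $X$, $g(t)=\nabla^2\psi$ for its covariance, and $|v|_g^2=v\cdot gv$. Since $\dot m=-g\dot\lambda$, the length and the speed are
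\begin{equation}
\cL=\int_0^1\sigma\,dt,\qquad \sigma^2=|\dot\lambda|_g^2=-\dot\lambda\cdot\dot m .
\end{equation}
With the unit tangent $u=\dot\lambda/\sigma$, define the total curvature $\cC$ and the error constant $\cV$ by
\begin{equation}
\cC=\int_0^1|\dot u|_g\,dt,\qquad \cV=1+\tfrac12\,\cC .
\end{equation}
The derivative is the ordinary one in the coordinates $\lambda$. The part of $\dot u/\sigma$ normal to the path gives Efron's statistical curvature~\cite{Efron}, but $\cC$ includes the tangential part as well. For a straight path traversed uniformly, $\cC=\int|d\ln\sigma|$.

If $g$ is multiplied by $N$, then $\cL$ grows by $\sqrt N$ and $\cC$ is unchanged. For example, heating $N$ classical oscillators from $T_0$ to $T_1$ gives $\cL=\sqrt N\ln(T_1/T_0)$ and $\cC=\ln(T_1/T_0)$.

For any smooth trial speed $s(t)>0$, let
\begin{equation}
\cU[s]=\frac12\int_0^1\Big(s+\frac{\sigma^2}{s}\Big)dt .
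\end{equation}
Then
\begin{equation}
0\le\cU[s]-\cL=\int_0^1\frac{(\sigma-s)^2}{2s}\,dt\le\int_0^1\frac{(\sigma^2-s^2)^2}{2s^3}\,dt .
\label{gap}
\end{equation}
This is a form of the classical inequality between length and dissipation~\cite{Salamon}. It is useful here because the gap is of second order in the error of $s$, while $\cU$ is linear in $m$.

Choose also a smooth trial mean $\mu(t)$, and put $h=-\dot\lambda\cdot\dot\mu$ and $v=\dot\lambda/s$. Then $(\sigma^2-h)/s=-v\cdot(\dot m-\dot\mu)$. We integrate this by parts, as is done when estimating average derivatives~\cite{Hardle}. To include the boundary terms, let $\nu$ be Lebesgue measure on $[0,1]$ plus a unit mass at each end, and set
\begin{equation}
a_s(0)=\tfrac12v(0),\qquad a_s(1)=-\tfrac12v(1),\qquad a_s(t)=\tfrac12\dot v(t)\quad(0<t<1).
\end{equation}
The result is the exact identity
\begin{equation}
\cU[s]=\frac12\int_0^1\Big(s+\frac hs\Big)dt+\int a_s\cdot(m-\mu)\,d\nu .
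\label{identity}
\end{equation}
At $s=\sigma$ we have $v=u$, and hence
\begin{equation}
\int|a_\sigma|_g\,d\nu=\cV .
\label{norm}
\end{equation}

Reference~\cite{Crooks} cautions against subtracting the sample means of adjacent ensembles, because each difference is noisy. Equation~(\ref{identity}) shows that these errors nearly cancel along the path. To first order, only the end points and the change of the unit tangent contribute.

\section{Measuring Length from Mean Values}

In our setting a measurement draws $K$ independent equilibrium samples of $X$ from points on the path. Each point may depend on the earlier results. The density of states is unknown, as it is in Bennett's method.

Given $s$, $\mu$ and a weight $w(t)>0$ with $W=\int w\,d\nu$, draw $M$ points $t_i$ independently from $w\,d\nu/W$. Take one sample $X_i$ at each point and form
\begin{equation}
\hat\cL=\frac12\int_0^1\Big(s+\frac hs\Big)dt+\frac WM\sum_{i=1}^M\frac{a_s(t_i)\cdot[X_i-\mu(t_i)]}{w(t_i)} .
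\label{estimator}
\end{equation}
Choosing the points at random removes discretization error, as in path sampling~\cite{Gelman}. For every system and every $M$, Eq.~(\ref{identity}) gives
\begin{equation}
\E\hat\cL=\cU[s]\ge\cL,\qquad
M\,\Var\,\hat\cL\le W\!\int\frac{|a_s|_g^2+[a_s\cdot(m-\mu)]^2}{w}\,d\nu .
\label{moments}
\end{equation}
Thus $\hat\cL$ measures an upper bound, which complements the Jensen-Shannon lower bound. The ideal choices $s=\sigma$, $\mu=m$ and $w=|a_\sigma|_g$ would give no bias and variance $\cV^2/M$. We will learn these functions from a short pilot run. Correcting a pilot estimate by a linear term is a standard device for integral functionals~\cite{Bickel}. What must be shown is that the pilot can remain short as the system grows.

Fix constants $r,B>0$. We call a system \emph{regular, of size} $N\ge1$, if it satisfies two conditions.
\begin{enumerate}
\item At all complex $\lambda$ within distance $r$ of the path, $Z$ converges absolutely, $Z\ne0$, and $|\nabla^2\psi|\le BN$.
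\item On the path, the eigenvalues of $g$ are at least $N/B$.
\end{enumerate}
This is the Yang-Lee condition for the absence of a phase transition~\cite{Yang}, together with extensive fluctuations. Any single system with positive definite $g$, however small, is regular for some $r$ and $B$. Constants implied by $O(\cdot)$ depend only on $d$, $r$, $B$ and the path.

A guess can be exactly right for one system, so a claim of optimality must refer to a set of systems. Let $\eta=K^{-1/3}$. We call a second system, marked by primes, \emph{nearby} if along the whole path
\begin{equation}
|m'-m|\le\eta\sqrt N,\qquad |g'-g|\le\eta\sqrt N,\qquad
\langle|X-m'|^4\rangle'\le2\langle|X-m|^4\rangle .
\label{nearby}
\end{equation}
Let $\cE^2$ be the supremum of the mean square error $\E(\hat\cL-\cL')^2$ over systems nearby a given regular system. These include the regular system itself.

Our first result is that a procedure which knows only the path, $N$, $r$ and $B$ achieves
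\begin{equation}
K\cE^2\le\big(1+\tfrac12\cC\big)^2+o(1)\qquad\text{as}\quad K/\ln(2N)\to\infty ,
\label{upper}
\end{equation}
uniformly over regular systems of all sizes. Since $\cC=O(1)$, it follows that $K=O(\epsilon^{-2}+\ln 2N)$ samples give root mean square error at most $\epsilon$.

\emph{The pilot run.} As in Barvinok's method~\cite{Barvinok}, the absence of zeros permits approximation by polynomials of logarithmic degree. The functions $g(t)$ and $m(t)-m(0)$ are analytic and $O(N)$ in a fixed complex neighborhood of $[0,1]$. Their Chebyshev coefficients therefore decay geometrically~\cite{Trefethen}. Let $|\cdot|_{C^j}$ be the maximum of a function and its first $j$ derivatives on $[0,1]$. The Chebyshev polynomial $T_l$ has $C^2$ norm $O(l^4)$. Hence there is a fixed $\rho>1$ such that the truncation $P$ of $m$ to degree $n-1$ obeys $|m-P|_{C^2}=O(N\rho^{-n})$. Set
\begin{equation}
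n=\Big\lceil\frac{\ln NK}{\ln\rho}\Big\rceil,\qquad k=\big\lceil(K/n)^{2/3}\big\rceil,\qquad \gamma=k^{-1/2}+n^{-1} .
\end{equation}
Then $|m-P|_{C^2}=O(1/K)$ and $\eta=O(k^{-1/2})$. In the limit of Eq.~(\ref{upper}), both $\gamma$ and $nk/K$ tend to zero.

Draw $k$ samples at each of the $n$ Chebyshev nodes $\tau_j$, the zeros of $T_n(2t-1)$. Let $\mu$ be the polynomial of degree less than $n$ through the sample means $\bar X_j$. Let $\hat g(t)$ be the sample covariance at the node closest to $t$.

Fix a constant $A\ge2$ such that all regular systems have $\sigma^2\ge2N/A$ and $|\sigma^2|_{C^1}\le AN/2$. If $h=-\dot\lambda\cdot\dot\mu$ satisfies
\begin{equation}
\min_t h\ge N/A,\qquad |h|_{C^1}\le AN ,
\label{test}
\end{equation}
take $s=\sqrt h$. Otherwise take $s=\sqrt N$. Finally, set $w=(|a_s|_{\hat g}^2+\gamma)^{1/2}$ and use the remaining $M=K-nk$ samples in Eq.~(\ref{estimator}).

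\emph{Errors of the pilot.} Let the data come from any nearby system, and write $\|Y\|_p=(\E|Y|^p)^{1/p}$. By Cauchy's estimates, each cumulant of order two or more of the regular system is $O(N)$ within distance $r/2$ of the path. Fourth central moments are thus $O(N^2)$, for nearby systems too. A sample covariance then has error $O(N/\sqrt k)$. Every $t$ is within $O(1/n)$ of a node, so
\begin{equation}
\|\hat g(t)-g(t)\|_2+\|\hat g(t)-g'(t)\|_2=O(N\gamma).
\label{gerror}
\end{equation}

In terms of the Lagrange basis $\ell_j$ of the nodes,
\begin{equation}
\mu-P=\sum_j\ell_j\,[\bar X_j-m'(\tau_j)]+\sum_j\ell_j\,[m'(\tau_j)-P(\tau_j)] .
\label{lagrange}
\end{equation}
We use three classical facts~\cite{Rivlin}: $\sum_j\ell_j^2\le2$, $\sum_j|\ell_j|=O(\ln n)$, and, by Markov's polynomial inequality, $|\ell_j|_{C^2}=O(n^4)$. The first sum in Eq.~(\ref{lagrange}) has independent centered terms. Each bracket in the second is $O(\eta\sqrt N)$. Therefore
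\begin{equation}
\|\mu(t)-m'(t)\|_4^2=O(N/k+N\eta^2\ln^2n)=O(N\gamma),
\label{merror}
\end{equation}
where the last step uses $n\le K$.

Now let $\Xi=|s^2-\sigma^2|_{C^1}$. If the test (\ref{test}) is passed, $\Xi=|h-\sigma^2|_{C^1}$. If it fails, $|h-\sigma^2|_{C^1}\ge N/A$ while $\Xi=O(N)$. In either case $\Xi=O(|\mu-m|_{C^2})$. Bounding Eq.~(\ref{lagrange}) term by term gives
\begin{equation}
\|\Xi\|_4=O\big(n^5\sqrt{N/k}\big)=O\big(n^6N^{1/2}K^{-1/3}\big).
\label{serror}
\end{equation}
Both $s^2$ and $\sigma^2$ always obey the bounds in Eq.~(\ref{test}). Within those bounds $\sqrt N a_s$ is a bounded Lipschitz function of $s^2/N$ and its time derivative. Hence, for every outcome of the pilot,
\begin{equation}
|a_s|=O(N^{-1/2}),\qquad |a_s-a_\sigma|_g=O(\Xi/N).
\label{aerror}
\end{equation}

\emph{Bias.} Given the pilot, the bias is $\cU'[s]-\cL'$. By Eqs.~(\ref{gap}) and (\ref{nearby}) it is $O(N^{-3/2}[\Xi^2+\eta^2N])$. Equation~(\ref{serror}) then yields
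\begin{equation}
\sqrt K\,\|\cU'[s]-\cL'\|_2=O\big(n^{12}N^{-1/2}K^{-1/6}\big).
\label{bias}
\end{equation}
This tends to zero, because $n=O(\ln NK)$ and $NK\to\infty$.

\emph{Variance.} Apply Eq.~(\ref{moments}) to the primed system. The numerator of the integrand is at most $w^2+\Delta$, where $\Delta=|a_s|^2(|g'-\hat g|+|m'-\mu|^2)$. Since $w\ge\sqrt\gamma$,
\begin{equation}
M\,\Var(\hat\cL\,|\,\text{pilot})\le W^2+W\gamma^{-1/2}\!\int\Delta\,d\nu .
\label{variance}
\end{equation}
Equations~(\ref{gerror}), (\ref{merror}) and (\ref{aerror}) give $\|\Delta(t)\|_2=O(\gamma)$. Moreover,
\begin{equation}
w\le|a_\sigma|_g+|a_s-a_\sigma|_g+|a_s|\,|\hat g-g|^{1/2}+\sqrt\gamma .
\end{equation}
By Eq.~(\ref{norm}) and Minkowski's inequality, $\|W\|_2\le\cV+O(\|\Xi\|_2/N+\sqrt\gamma)=\cV+o(1)$. The Cauchy-Schwarz inequality now bounds the mean of Eq.~(\ref{variance}) by $\cV^2+o(1)$. Adding the mean square bias and using $M/K\to1$ proves Eq.~(\ref{upper}).

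\section{Limits of Measurement}

Our second result is that the constant cannot be lowered for large systems. For any sequence of regular systems and any procedures, which may be adaptive, biased, and told the regular system in advance,
\begin{equation}
K\cE^2\ge\big(1+\tfrac12\cC\big)^2-o(1)\qquad\text{as}\quad N\to\infty,\ K\to\infty .
\label{lower}
\end{equation}
To prove this we perturb the density of states, as is also done in lower bounds for free energies~\cite{Guo}. We seek the perturbation that changes the length the most for a given amount of information per sample.

It suffices to show that every subsequence has a further subsequence obeying Eq.~(\ref{lower}). By Montel's theorem we may therefore assume that $g/N$ converges to a positive definite analytic limit $\bar g(t)$, uniformly with its derivatives. Then $\sqrt Na_\sigma\to\bar a$, $\cV\to\bar\cV=\int|\bar a|_{\bar g}\,d\nu$, and
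\begin{equation}
y_N(t)=[m(t)-m(0)]/N\to y(t),\qquad \dot y=-\bar g\dot\lambda\ne0 .
\end{equation}
The curve $y$ is one-to-one. Indeed, for $e=\lambda(t')-\lambda(t)\neq0$, the product $e\cdot[m(t)-m(t')]$ is the average of $|e|_g^2$ over the segment between the two states. This integrand is nonnegative. By Cauchy's estimates it exceeds $N|e|^2/2B$ on an initial part of the segment that does not depend on $N$.

Fix $0<\delta<1$. By approximating $\bar a/|\bar a|_{\bar g}$ where $\bar a\neq0$, choose a smooth vector field $\xi(t)$ with
\begin{equation}
|\xi|_{\bar g}\le1,\qquad \int\bar a\cdot\bar g\,\xi\,d\nu\ge\bar\cV-\delta .
\label{xi}
\end{equation}
There is a smooth, compactly supported function $\phi$ with $\nabla\phi(y(t))=\xi(t)$. To construct it, extend $y$ and $\xi$ slightly beyond the ends. Write points in a thin tube around the curve as $y(t)+e$ with $e\perp\dot y(t)$, set $\phi=\int_0^t\xi\cdot\dot y\,dt'+\xi(t)\cdot e$, and multiply by a cutoff.

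Now define a family of systems, for $|\theta|\le1$, by
\begin{equation}
\Omega_\theta(dX)=e^{\theta f(X)}\,\Omega(dX),\qquad f(X)=\sqrt N\,\phi\Big(\frac{X-m(0)}N\Big).
\end{equation}
Implied constants may now depend on $\phi$. At fixed $t$, put $z=[X-m(t)]/\sqrt N$ and $\xi_N=\nabla\phi(y_N(t))$, which tends uniformly to $\xi$. Taylor's theorem gives
\begin{equation}
f=\text{const}+\xi_N\cdot z+R,\qquad |R|=O\big(\min\{|z|,\,|z|^2/\sqrt N\}\big).
\end{equation}
The perturbed ensemble is thus the original ensemble at $\lambda-\theta\xi_N/\sqrt N$, reweighted by $e^{\theta R}$.

The shift of $\lambda$ changes $m$ by $\theta g\xi_N/\sqrt N+O(\theta^2)$, and changes each higher cumulant by $O(|\theta|\sqrt N)$. In the shifted ensemble, the bound on $\nabla^2\psi$ keeps $\langle e^{c|z|}\rangle$ bounded as $N\to\infty$, for every fixed $c$. Since $|e^{\theta R}-1|\le|\theta R|e^{|R|}$, the reweighting changes each fixed moment of $z$ by $O(|\theta|/\sqrt N)$. Hence, uniformly in $t$,
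\begin{equation}
m_\theta=m+\frac{\theta g\xi_N}{\sqrt N}+O(|\theta|),\qquad g_\theta=g+O(|\theta|\sqrt N),\qquad \Var_\theta f\le1+o(1),
\end{equation}
and the fourth central moment changes by a factor $1+o(1)$.

For fixed $b$, all systems with $|\theta|\le b/\sqrt K$ are therefore eventually nearby. We find their lengths from Eqs.~(\ref{gap}) and (\ref{identity}), using the unperturbed $\sigma$ and $m$ as trial functions:
\begin{equation}
\cL_\theta=\cL+\theta D+O(|\theta|/\sqrt N),\qquad D=\int\frac{a_\sigma\cdot g\xi_N}{\sqrt N}\,d\nu\ge\bar\cV-\delta-o(1).
\label{response}
\end{equation}

The score of $\theta$ for the whole experiment is $\sum_i[f(X_i)-\langle f\rangle_{\theta,t_i}]$. Its terms are martingale differences, however the points $t_i$ are chosen. The Fisher information is thus at most $K[1+o(1)]$. The van Trees inequality~\cite{Gill} states that, under a smooth prior vanishing at the ends of its interval, any estimator has average square error at least $1/(\bar I+I_0)$. Here $\bar I$ is the mean information of the experiment and $I_0$ is the information of the prior. The squared cosine prior on $|\theta|\le b/\sqrt K$ has $I_0=\pi^2K/b^2$. Applying the inequality to $\hat\theta=(\hat\cL-\cL)/D$ and using Eq.~(\ref{response}), we obtain
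\begin{equation}
\sqrt K\,\cE\ge\frac{\bar\cV-\delta}{\sqrt{1+\pi^2/b^2}}-o(1).
\end{equation}
Letting $b\to\infty$ and $\delta\to0$ proves Eq.~(\ref{lower}).

Our third result is that the logarithmic cost is also unavoidable. Take $d=1$, $\lambda=1+t$, $r=1/2$ and $B=12$. There is a constant $c_0>0$ such that, for large $N$, every procedure with $K\le c_0\ln N$ satisfies
\begin{equation}
\Pr\big(|\hat\cL-\cL|\ge N^{1/8}\big)\ge\tfrac13
\label{loglower}
\end{equation}
on some regular system. The proof uses the Gaussian prior argument familiar from the theory of numerical integration~\cite{Traub}.

Let $X$ be the total energy of $N$ oscillators and an independent, grand canonical ideal gas. The gas has $J=2K+5$ species with energies $\alpha=1,\dots,J$ and unknown parameters $\zeta_\alpha\in[0,2]$:
\begin{equation}
\psi=-N\ln\lambda+N^{3/4}\sum_{\alpha=1}^J\frac{\zeta_\alpha}{\alpha}e^{-\alpha\lambda}.
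\end{equation}
These systems are all regular, because $g\ge N/4$ and $|\psi''|\le4N+2N^{3/4}\sum_\alpha\alpha e^{-\alpha/2}\le12N$. The gas energy has mean $N^{3/4}F_\zeta(\lambda)$, where $F_\zeta=\sum_\alpha\zeta_\alpha e^{-\alpha\lambda}$, and variance $O(N^{3/4})$. With $s=\sqrt N/\lambda$ and $\mu=N/\lambda$, Eqs.~(\ref{gap}) and (\ref{identity}) give
\begin{equation}
\cL=\sqrt N\ln2+\tfrac12N^{1/4}\Lambda(\zeta)+O(1),\qquad
\Lambda(\zeta)=F_\zeta(1)-2F_\zeta(2)+\int_1^2F_\zeta\,d\lambda .
\label{gas}
\end{equation}

The oscillator energy has a unimodal density of height $O(N^{-1/2})$. Replacing the gas energy by its mean therefore changes the law of one sample by $O(N^{3/8}N^{-1/2})$ in total variation. By coupling, it changes the law of the whole experiment by $O(KN^{-1/8})=o(1)$.

The modified experiment is defined for all real $\zeta$, and depends on $\zeta$ only through the values $F_\zeta(\lambda_i)$ at the sampled states. Give the $\zeta_\alpha$ independent normal priors with mean 1 and standard deviation $1/J$. Reveal each value $F_\zeta(\lambda_i)$ exactly. Every step then conditions a Gaussian on one linear constraint, chosen from earlier data. The final posterior is Gaussian, with covariance $J^{-2}$ times the projector onto those vectors $q$ for which all $F_q(\lambda_i)=0$. For any such $q\neq0$, the posterior standard deviation of $\Lambda$ is at least $|\Lambda(q)|/(J|q|)$.

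Put $\omega=e^{-\lambda}$ and choose $q$ so that
\begin{equation}
F_q=\omega\,Q(\omega)^2,\qquad Q(\omega)=(\omega-e^{-1})(\omega-e^{-2})\prod_{i=1}^K(\omega-e^{-\lambda_i}).
\end{equation}
Then $|q|\le2^J$ and $\Lambda(q)=\int Q^2d\omega$, taken over $[e^{-2},e^{-1}]$. The mean of $\ln|\omega-\omega_0|$ over this interval is bounded below uniformly in $\omega_0$, so Jensen's inequality gives $\Lambda(q)\ge e^{-O(K)}$. The posterior standard deviation is therefore at least $e^{-c_1K}$, for an absolute constant $c_1$.

A normal variable differs from any fixed number by at least half a standard deviation with probability above $0.6$. By Chebyshev's inequality, $\zeta$ leaves $[0,2]^J$ with probability at most $1/J\le1/7$. Returning to the real experiment, Eq.~(\ref{gas}) shows that for some admissible $\zeta$ the error exceeds $\frac14N^{1/4}e^{-c_1K}-O(1)$ with probability at least $1/3$. Taking $c_0=1/(10c_1)$ proves Eq.~(\ref{loglower}).

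Together, Eqs.~(\ref{upper}), (\ref{lower}) and (\ref{loglower}) show that the worst-case cost of accuracy $\epsilon\le1$, over large regular systems and those nearby, is of order $\epsilon^{-2}+\ln N$.

\section{Comparison with Bennett's Method}

The gain can be seen in the simplest large system. Let $X$ be normal with mean $-N\lambda$ and variance $N$, and let $\lambda=t$. Then $\cL=\sqrt N$ and $\cC=0$, so the optimal variance is $1/K$.

For Bennett's method, space the states a small length $\delta$ apart and take a large number $K\delta/\cL$ of samples from each. The estimate of $\JS$ for a pair is $\ln2$ plus half the sum, over the two states, of the sample mean of $-\ln(1+p_{\rm other}/p_{\rm own})$~\cite{Crooks}. The fitted free energy is a stationary point, so its error does not enter at first order. To that order, an interior state adds to $\sum\sqrt{8\JS}$ the fluctuation in the sample mean of
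\begin{equation}
-\frac2{\sqrt{8\JS}}\sum_\pm\ln\big(1+e^{\pm\delta z-\delta^2/2}\big)=\text{const}-\tfrac12\delta z^2+O(\delta^3),
\end{equation}
where $z$ is the standardized value of $X$. This quantity has variance $\delta^2/2$ to leading order. Summing over the $\cL/\delta$ states gives
\begin{equation}
\Var\simeq\frac{\cL^2}{2K}=\frac N{2K},
\label{bennett}
\end{equation}
and the end states only add to this. Quadrature of sample standard deviations has the same leading variance.

Pooling the samples cannot close the gap if they are spread uniformly in length, as is optimal for free energies~\cite{Shenfeld}. To see this, perturb $\Omega$ by $e^{\theta f}$ with $f=\max(X,0)/\sqrt N$, and let $\Phi$ be the normal distribution function. At $\theta=0$ we have $\partial_\theta m=\sqrt N\,\Phi(-\cL t)$, so Eqs.~(\ref{gap}) and (\ref{identity}) give $\partial_\theta\cL=\frac14-\frac12\Phi(-\cL)$. The Gaussian Poincar\'e inequality gives $\Var f\le\Phi(-\cL t)$, whose average over $t$ is at most $1/(\sqrt{2\pi}\cL)$. By the Cram\'er-Rao inequality, any unbiased estimator built on uniformly spread samples has
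\begin{equation}
\Var\ge\frac{\sqrt{2\pi}}{16}\,[1-2\Phi(-\cL)]^2\,\frac{\sqrt N}K .
\end{equation}
The same bound applies to the large-sample variance of regular estimators such as multistate reweighting. Reweighting may well profit from the allocation found here. However, it relies on a chain of overlapping ensembles whose number grows with $\cL$, which Eq.~(\ref{upper}) does not require.

Our results have limits. They count independent samples, and they concern the equilibrium metric, not the friction metric of continuously driven systems~\cite{Sivak}. For small systems Eq.~(\ref{upper}) holds but need not be optimal, and on paths shorter than about one fluctuation the older methods can be better. At a phase transition Eq.~(\ref{upper}) applies to each finite system as $K\to\infty$, but not uniformly in $N$. The error constant can still be small there. On a straight path where $\sigma$ has a single peak, $\cC=\ln[\sigma_{\max}^2/\sigma(0)\sigma(1)]$. This is at most $\ln N+O(1)$ when $|X|=O(N)$ and the end states have extensive fluctuations.

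In summary, the length of a path is measured in two stages. A short run at logarithmically many states fixes a trial equation of state. The remaining samples correct it through Eq.~(\ref{estimator}). A fraction of about $1/(2+\cC)$ of them is taken at each end of the path, and the rest are spread in proportion to the curvature. For $10^4$ oscillators heated to twice their initial temperature, the asymptotic error is $1.35/\sqrt K$, whereas the Gaussian formula $\cL/\sqrt{2K}$ for Bennett's method gives $49/\sqrt K$. This is a saving of more than a thousandfold in samples, and it grows in proportion to the size of the system.

\begin{thebibliography}{99}
\bibitem{Weinhold} F. Weinhold, J. Chem. Phys. \textbf{63}, 2479 (1975).
\bibitem{Ruppeiner} G. Ruppeiner, Phys. Rev. A \textbf{20}, 1608 (1979).
\bibitem{Rao} C. R. Rao, Bull. Calcutta Math. Soc. \textbf{37}, 81 (1945).
\bibitem{Salamon} P. Salamon and R. S. Berry, Phys. Rev. Lett. \textbf{51}, 1127 (1983).
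\bibitem{Nulton} J. Nulton, P. Salamon, B. Andresen, and Q. Anmin, J. Chem. Phys. \textbf{83}, 334 (1985).
\bibitem{Gelman} A. Gelman and X.-L. Meng, Stat. Sci. \textbf{13}, 163 (1998).
\bibitem{Shenfeld} D. K. Shenfeld, H. Xu, M. P. Eastwood, R. O. Dror, and D. E. Shaw, Phys. Rev. E \textbf{80}, 046705 (2009).
\bibitem{Crooks} G. E. Crooks, Phys. Rev. Lett. \textbf{99}, 100602 (2007).
\bibitem{Bennett} C. H. Bennett, J. Comput. Phys. \textbf{22}, 245 (1976).
\bibitem{Feng} E. H. Feng and G. E. Crooks, Phys. Rev. E \textbf{79}, 012104 (2009).
\bibitem{Minh} D. D. L. Minh and J. D. Chodera, J. Chem. Phys. \textbf{134}, 024111 (2011).
\bibitem{Shirts} M. R. Shirts and J. D. Chodera, J. Chem. Phys. \textbf{129}, 124105 (2008).
\bibitem{Syed} S. Syed, A. Bouchard-C\^ot\'e, K. Chern, and A. Doucet, arXiv:2408.12057 (2024).
\bibitem{Bonanno} C. Bonanno \emph{et al.}, arXiv:2611.34367 (2026), Appendix C.
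\bibitem{Nielsen} F. Nielsen, arXiv:2403.10089 (2024).
\bibitem{Guo} H. Guo, H. Liu, X. Yang, Y. Yin, and Y. Zhang, arXiv:2609.20337 (2026).
\bibitem{Efron} B. Efron, Ann. Stat. \textbf{3}, 1189 (1975).
\bibitem{Hardle} W. H\"ardle and T. M. Stoker, J. Am. Stat. Assoc. \textbf{84}, 986 (1989).
\bibitem{Bickel} P. J. Bickel and Y. Ritov, Sankhy\=a A \textbf{50}, 381 (1988).
\bibitem{Yang} C. N. Yang and T. D. Lee, Phys. Rev. \textbf{87}, 404 (1952).
\bibitem{Barvinok} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions} (Springer, Cham, 2016).
\bibitem{Trefethen} L. N. Trefethen, \emph{Approximation Theory and Approximation Practice} (SIAM, Philadelphia, 2013), Chap.~8.
\bibitem{Rivlin} T. J. Rivlin, \emph{Chebyshev Polynomials}, 2nd ed. (Wiley, New York, 1990).
\bibitem{Gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\bibitem{Traub} J. F. Traub, G. W. Wasilkowski, and H. Wo\'zniakowski, \emph{Information-Based Complexity} (Academic Press, New York, 1988).
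\bibitem{Sivak} D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. \textbf{108}, 190602 (2012).
\end{thebibliography}

\end{document}
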